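\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dbar}{\bar d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Pers}{Pers}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic independence of critical points]{On the asymptotic independence of the critical points of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

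\begin{abstract}
Let $p_n$ be the polynomial whose $n$ roots are drawn independently from a probability measure $\mu$ on the plane. We determine how far the joint law of the zeros of $p_n^{(k)}$ is from a product measure. For every $\mu$ with a density and every $k=o(n)$, these zeros can be coupled with an independent sample from $\mu$ so that all but $o(n)$ of the points coincide exactly. Under a regularity assumption, the expected number of exceptions is $O(k\log^2 n)$, and this order is attained by the uniform distribution on a disk. In particular, any $o(n/\log^2 n)$ critical points chosen at random are asymptotically independent in total variation. Finally, we compute the entropy per point of the critical points. It falls short of the entropy of $\mu$ by twice the total persistence of the logarithmic potential of $\mu$, so the two agree exactly when the potential has a single well.
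\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the joint distribution of the zeros of the derivatives of
\begin{equation}\label{eq:pn}
p_n(z):=\prod_{j=1}^n(z-X_j),
\end{equation}
where $X_1,\dots,X_n$ are independent and identically distributed (iid) with law $\mu$ on $\C$.

Pemantle and Rivin \cite{PR} conjectured, and Kabluchko \cite{K} proved, that the empirical distribution of the critical points of $p_n$ converges in probability to $\mu$. Angst, Malicet, and Poly \cite{AMP} obtained almost sure convergence. Higher derivatives were treated by Byun, Lee, and Reddy \cite{BLR}, Michelen and Vu \cite{MV}, and Angst, Nguyen, and Poly \cite{ANP}. This line of work was recently completed as follows.

\begin{theorem}[Zhu \cite{Z}]\label{thm:zhu}
For every $\mu$ and every sequence $k=o(n)$, the empirical distribution of the zeros of $p_n^{(k)}$ converges weakly to $\mu$ almost surely.
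\end{theorem}

Jalowy \cite{J} proved a version with a rate of convergence for smooth test functions. For rotationally invariant $\mu$, O'Rourke \cite{O} and Jalowy \cite{J} identified the limit when $k/n\to t\in(0,1)$.

A second line of work explains these results, for $k=1$, by a local mechanism: a typical root has a critical point at distance of order $1/n$. This pairing was described by Dennis and Hannay \cite{DH} and established by Hanin \cite{H}, Kabluchko and Seidel \cite{KS}, and O'Rourke and Williams \cite{OW}. The last of these papers is our starting point. It bounds the Wasserstein distance between roots and critical points, finds the joint fluctuations of a fixed number of critical points, and proves a local law and a central limit theorem for $C^2$ test functions. Its guiding idea is that the critical points should behave locally just as the roots do.

The defining property of the roots is their independence, and the results above leave open how much of it survives. Each critical point depends on every root, and pairing only transfers statistics that are insensitive to small displacements. Moreover, once $k\gg\sqrt n$, the zeros of $p_n^{(k)}$ have travelled much farther than the distance between neighboring roots.

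We show that independence survives in a strong sense. Apart from a few exceptional points, the zeros of $p_n^{(k)}$ \emph{are} an iid sample from $\mu$. We find the range of $k$ in which this holds and the order of the number of exceptions. We then show that, although they are few, the exceptional points can change the entropy of the configuration by an amount proportional to $n$, which we compute. We know of no earlier result of this kind for complex roots.

\subsection{Notation}

Asymptotic notation refers to $n\to\infty$. The positive constants $C$ and $c$ may change from line to line. They may depend on $\mu$, but never on $n$ or $k$. We write $A\asymp B$ if $cB\le A\le CB$. The imaginary unit is $\I$, area measure is $d^2z$, and $|x|$ is the Euclidean norm of a vector $x$. The symbol $D$ applied to a map denotes its real differential. The Cauchy--Stieltjes transform and the logarithmic potential of $\mu$ are
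\[
m(z):=\int\frac{d\mu(y)}{z-y},\qquad U(z):=\int\log|z-y|\,d\mu(y).
\]
Throughout, $n\ge3$, $1\le k<n$, $\ell:=\log n$, and $X:=(X_1,\dots,X_n)$. We let $w=(w_1,\dots,w_{n-k})$ be the zeros of $p_n^{(k)}$, listed with multiplicity in uniformly random order.

\section{Main Results}\label{sec:results}

\subsection{Coupling with an independent sample}

For random vectors $A,B$ in $\C^s$, or for their laws, Ornstein's distance is
\[
\dbar(A,B):=\min\E\,\#\{i:A_i\neq B_i\},
\]
where the minimum is over all couplings. It is the Wasserstein distance for the Hamming metric, so it gives no credit to points that are close but unequal. Put
\[
D_{n,k}:=\dbar\bigl(w,\mu^{\otimes(n-k)}\bigr).
\]
This is the expected number of zeros of $p_n^{(k)}$ that must be moved to produce an exact iid sample from $\mu$.

\begin{theorem}[Exact coupling]\label{thm:main}
Suppose $\mu$ has a density. If $k=o(n)$, then $D_{n,k}=o(n)$. Conversely, if $\mu$ also has a finite second moment and $D_{n,k}=o(n-k)$, then $k=o(n)$.
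\end{theorem}

The first assertion needs no boundedness, smoothness, or moment hypothesis. It fails for some singular laws. If $\mu$ is uniform on a circle, then almost surely no critical point lies on that circle, so $D_{n,1}=n-1$. Note that the iid sample in the coupling is not the sample of roots.

\subsection{The number of exceptional zeros}

For a quantitative statement we need to control the region where $m$ is small.

\begin{assumption}\label{assum}
The measure $\mu$ has a bounded density $f$ of bounded variation, and for all $t>0$,
\[
\mu(\{|m|<t\})\le Ct^2,\qquad |\nabla f|(\{|m|<t\})\le Ct.
\]
Here $|\nabla f|$ is the total variation measure of the gradient of $f$.
\end{assumption}

The first inequality is the condition on $m$ used in \cite{OW}.

\begin{theorem}[Optimal rate]\label{thm:rate}\leavevmode
\begin{enumerate}[(i)]
\item Under Assumption \ref{assum}, $D_{n,k}\le Ck(\log n)^2$ for all $1\le k<n$.
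\item Let $\mu$ be uniform on the unit disk and fix $\eta\in(0,1)$. There is $c_\eta>0$ such that $D_{n,k}\ge c_\eta k(\log n)^2$ for all large $n$ and all $k\le n^{1-\eta}$.
\end{enumerate}
\end{theorem}

Thus every statistic that changes by a bounded amount when one point is moved has the same law for the critical points as for an iid sample, up to an error of mean $O(\log^2n)$. Here are two consequences.

\begin{corollary}\label{cor}
Suppose Assumption \ref{assum} holds.
\begin{enumerate}[(i)]
\item For $1\le s\le n-k$, the total variation distance between the law of $(w_1,\dots,w_s)$ and $\mu^{\otimes s}$ is at most $Csk(\log n)^2/(n-k)$.
\item If $k=o(\sqrt n/\log^2n)$, then for every bounded Borel function $\varphi:\C\to\mathbb R$,
\[
\frac1{\sqrt n}\sum_{j=1}^{n-k}\Bigl(\varphi(w_j)-\int\varphi\,d\mu\Bigr)\longrightarrow N\bigl(0,\Var\varphi(X_1)\bigr)
\]
in distribution.
\end{enumerate}
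\end{corollary}

\begin{proof}
Take an optimal coupling of $w$ with an iid vector $Y$, and apply one independent uniform permutation to both. Then $\P(w_j\ne Y_j)=D_{n,k}/(n-k)$ for each $j$. Part (i) follows from the union bound, and part (ii) from the classical central limit theorem.
\end{proof}

For laws satisfying Assumption \ref{assum}, part (ii) extends the central limit theorem of \cite{OW} from one derivative to nearly $\sqrt n$ derivatives, and from $C^2$ test functions to all bounded measurable ones.

\subsection{The entropy of the critical points}

Write $\Ent$ for differential entropy, so that $\Ent(\mu)=-\int f\log f\,d^2z$. For compactly supported $\mu$ with bounded density, let $\beta(t)$ be the number of connected components of $\{U<t\}$. The \emph{total persistence} of the potential is
\[
\Pers(U):=\int_{\min U}^\infty(\beta(t)-1)\,dt.
\]

\begin{theorem}[Entropy]\label{thm:entropy}
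Suppose $\mu$ has compact support and satisfies Assumption \ref{assum}. Suppose also that $U$ is $C^2$, with nondegenerate Hessian, near each point where $\nabla U=0$. Then the critical points of $p_n$ satisfy
\[
\lim_{n\to\infty}\frac1n\Ent(w_1,\dots,w_{n-1})=\Ent(\mu)-2\Pers(U).
\]
In particular, the limit equals $\Ent(\mu)$ if and only if $U$ has exactly one local minimum.
\end{theorem}

Informally, the reason is as follows. Between two wells of $U$ there is a saddle, and near it an unpaired critical point. The integral of $p_n'$ from one well to the other is exponentially smaller than $|p_n'|$ at the saddle. This cancellation determines the unpaired critical point from the others with exponential precision.

\subsection{Examples}

\begin{example}
For the uniform law on the unit disk, $m(z)=\bar z$ on the support. Assumption \ref{assum} holds and $\Pers(U)=0$. For the standard complex normal law, $m(z)=(1-e^{-|z|^2})/z$, and Assumption \ref{assum} holds again. It also holds for every compactly supported Lipschitz density whose potential has only nondegenerate stationary points.
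\end{example}

\begin{example}
Let $\mu$ be uniform on the two unit disks centered at $\pm2$, as in \cite{OW}. The potential has nondegenerate minima at $\pm\sqrt3$, a nondegenerate saddle at $0$, and no other stationary point. Assumption \ref{assum} holds, and
\[
\Pers(U)=U(0)-U(\sqrt3)=\log2+\sqrt3-\tfrac32-\tfrac12\log(2+\sqrt3)\approx0.267.
\]
So the critical points are an iid sample up to $O(\log^2n)$ exceptions, yet their entropy is smaller than that of such a sample by about $0.53\,n$.
\end{example}

\subsection{Overview and outline}

Section \ref{sec:det} contains a deterministic pairing theorem for derivatives of any order. It is modeled on the Rouch\'e argument for $k=1$ in \cite{OW}, and it also controls how the paired zero depends on all the roots. The leading displacement, $-k/(nm)$, is the one familiar from the transport picture of \cite{HHJK,J}. In Section \ref{sec:main} we bound the joint density of most of the paired zeros, and deduce Theorem \ref{thm:main} from Marton's inequality. That inequality loses a square root, so for Theorem \ref{thm:rate}(i), in Section \ref{sec:upper}, we use instead an integration by parts in the style of Malliavin calculus. Sections \ref{sec:lower} and \ref{sec:entropy} prove Theorems \ref{thm:rate}(ii) and \ref{thm:entropy}.

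\section{A deterministic pairing theorem for higher derivatives}\label{sec:det}

Let $\z=(z_1,\dots,z_n)$ have distinct coordinates, and set
\[
p(z):=\prod_{j}(z-z_j),\qquad u_{ij}:=\frac1{z_i-z_j},\qquad S_i:=\sum_{j\ne i}u_{ij}.
\]
For $x\in\C^{n-1}$, define
\[
\Lambda(x):=\sup_{r>0}\Bigl(\Bigl|\sum_{|x_j|\le r}x_j^2\Bigr|+r^2\,\#\{j:|x_j|>r\}\Bigr).
\]
Then $\Lambda(\lambda x)=|\lambda|^2\Lambda(x)$ and $\Lambda(x)\le|x|^2$. Put $x^{(i)}:=(\sqrt k\,u_{ij}/S_i)_{j\ne i}$ and $\Lambda_i:=\Lambda(x^{(i)})$, with $\Lambda_i:=\infty$ if $S_i=0$. The constants in this section are absolute.

\begin{theorem}\label{thm:det}
There is $c_0>0$ with the following property. For each $n$ and $k$ there is a symmetric holomorphic function $\vartheta$ on a neighborhood of $\{\Lambda\le c_0\}\subset\C^{n-1}$, with $|\vartheta|\le C\Lambda$ on that set, such that whenever $\Lambda_i\le c_0$,
\begin{equation}\label{eq:W}
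W_i:=z_i-\frac k{S_i}+\frac{\sqrt k}{S_i}\,\vartheta(x^{(i)})
\end{equation}
is a simple zero of $p^{(k)}$. This zero is holomorphic near $\z$ and satisfies
\begin{equation}\label{eq:rows}
\sum_{j=1}^n\Bigl|\frac{\partial W_i}{\partial z_j}-\delta_{ij}\Bigr|^2\le C\Lambda_i^2.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: a model problem.} Let $\mathcal B$ be the Banach space of entire functions with norm $\|h\|:=\sup_s|h(s)|e^{-|s|^2/8}$. For $\phi\in[-\pi,\pi]$, put
\[
\zeta:=\sqrt k\,(e^{\I\phi}-1),\qquad d\nu:=\frac{k!\,e^k}{k^k}\exp\bigl(k(e^{\I\phi}-1-\I\phi)\bigr)\frac{d\phi}{2\pi}.
\]
Expanding the exponential gives $\int d\nu=1$ and $\int\zeta\,d\nu=0$. By Cauchy's formula on a circle of radius $\sqrt k$, the $k$-th derivative of $se^{\sqrt k s}h(s)$ at $s=\theta-\sqrt k$ equals $k^{k/2}e^{\sqrt k\theta-k}$ times
\[
\int(\theta+\zeta)h(\theta+\zeta)\,d\nu=\theta+\int(\theta+\zeta)\bigl(h(\theta+\zeta)-1\bigr)\,d\nu.
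\]
Stirling's formula gives $|d\nu|\le\sqrt k\,e^{-|\zeta|^2/2}d\phi$, and $|\zeta|\ge2\sqrt k|\phi|/\pi$. Hence the last integral is at most $C\|h-1\|$ for $|\theta|\le1$.

By Rouch\'e's theorem, when $\|h-1\|$ is less than an absolute constant, there is exactly one zero $\theta=\Theta(h)$ in the unit disk, and it is simple. The map $\Theta$ is holomorphic and $\Theta(1)=0$. On a ball of half the radius, Cauchy's estimate gives $\|D\Theta\|\le C$ and $|\Theta(h)|\le C\|h-1\|$.

\emph{Step 2: the function $\vartheta$.} Let $h_x(s):=\prod_j(1+x_js)e^{-x_js}$ and $\Lambda=\Lambda(x)$. At most $\Lambda/t^2$ coordinates have modulus greater than $t$. Therefore $\max_j|x_j|\le\sqrt\Lambda$, and
\begin{equation}\label{eq:moments}
\sum_{|x_j|>r}|x_j|\le\frac{2\Lambda}r,\qquad\sum_{|x_j|\le r}|x_j|^3\le3\Lambda r,\qquad\sum_j|x_j|^4\le2\Lambda^2.
\end{equation}
The quantity $\log|(1+y)e^{-y}|$ is at most $2|y|$ for all $y$, and at most $-\operatorname{Re}(y^2)/2+|y|^3$ for $|y|\le1/2$. Splitting the product at $r=1/(2|s|)$, we obtain $|h_x(s)|\le e^{10\Lambda|s|^2}$. Since $h_x-1$ vanishes to second order at $0$, the Schwarz lemma on the disk $|s|\le\Lambda^{-1/2}$ shows that $|h_x(s)-1|\le C\Lambda|s|^2e^{10\Lambda|s|^2}$ there. Outside that disk the same bound is immediate. So $\|h_x-1\|\le C\Lambda$ when $\Lambda$ is small.

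If $\hat x$ is $x$ with its $j$-th coordinate deleted, then $\Lambda(\hat x)\le2\Lambda$ and $\partial h_x/\partial x_j=-x_js^2e^{-x_js}h_{\hat x}(s)$. This has norm at most $C|x_j|$. Define $\vartheta(x):=\Theta(h_x)$ and write $\vartheta_j:=\partial\vartheta/\partial x_j$. For $\Lambda\le c_0$ with $c_0$ small, we get
\begin{equation}\label{eq:theta}
|\vartheta|\le C\Lambda,\qquad|\vartheta_j|\le C|x_j|,\qquad\Bigl|\sum_jx_j\vartheta_j\Bigr|\le C\Lambda.
\end{equation}
The last bound is Cauchy's estimate for $\lambda\mapsto\vartheta(\lambda x)$ on $|\lambda|\le2$.

\emph{Step 3: the zero $W_i$.} Let $x=x^{(i)}$ and $\lambda=\sqrt k/S_i$. Since $\sum_jx_j=\sqrt k$,
\[
p(z_i+\lambda s)=\lambda p'(z_i)\,se^{\sqrt ks}h_x(s).
\]
By Step 1, $W_i=z_i+\lambda(\vartheta(x)-\sqrt k)$ is a simple zero of $p^{(k)}$. For $j\ne i$ we have $\partial\lambda/\partial z_j=-x_j^2/\sqrt k$ and $\lambda\,\partial x_l/\partial z_j=x_j^2(\delta_{lj}-x_l/\sqrt k)$. Thus
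\[
\frac{\partial W_i}{\partial z_j}=x_j^2(A+\vartheta_j),\qquad A:=1-\frac1{\sqrt k}\Bigl(\vartheta+\sum_lx_l\vartheta_l\Bigr)=O(1).
\]
By \eqref{eq:moments} and \eqref{eq:theta}, the terms $j\ne i$ in \eqref{eq:rows} sum to $O(\Lambda_i^2)$. Translation invariance gives $\sum_{j=1}^n\partial W_i/\partial z_j=1$. Hence
\[
\Bigl|\frac{\partial W_i}{\partial z_i}-1\Bigr|\le C\Bigl|\sum_jx_j^2\Bigr|+C\sum_j|x_j|^3\le C\Lambda_i.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on, the quantities of Section \ref{sec:det} are evaluated at $\z=X$ when they appear as random variables. We denote the density of $\mu$ by $f$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:reduce}
Let $\Phi$ be a random vector in $\C^n$, and suppose that all but $N$ of its coordinates are distinct zeros of $p_n^{(k)}$. Then $D_{n,k}\le\dbar(\Phi,\mu^{\otimes n})+\E N$.
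\end{lemma}

\begin{proof}
Couple $\Phi$ optimally with an iid vector $Y$, and let $M$ be the number of disagreements. At least $n-k-M-N$ of $Y_1,\dots,Y_{n-k}$ are distinct zeros of $p_n^{(k)}$. List the zeros so as to agree with $Y$ in these positions, and apply one independent uniform permutation to both lists.
\end{proof}

\begin{lemma}\label{lem:typical}
If $k=o(n)$, then $\Lambda_1\to0$ and $W_1-X_1\to0$ in probability.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{APR}, if the Laplacian of a locally integrable function is a measure, then its absolutely continuous part vanishes almost everywhere on the set where the gradient is zero. Apply this to $\int(\log|z-y|-\log^+|y|)\,d\mu(y)$, whose gradient is $\overline m$ and whose Laplacian is $2\pi\mu$. It follows that $m(X_1)\ne0$ almost surely. The integral defining $m$ converges absolutely almost everywhere, so the law of large numbers, applied conditionally on $X_1$, gives $S_1/n\to m(X_1)$.

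Let $\nu:=\sum_{j\ge2}\delta_{X_j}$. Then $\Lambda((u_{1j})_j)$ is at most the value at $z=X_1$ of
\[
\sup_{r>0}\Bigl|\int_{|z-y|\ge r}\frac{d\nu(y)}{(z-y)^2}\Bigr|+\sup_{r>0}\frac{\nu(\{y:|z-y|<r\})}{r^2}.
\]
The maximal Beurling transform and the Hardy--Littlewood maximal operator are of weak type $(1,1)$ on finite measures \cite[Chapter 2]{T}. So this function exceeds $Tn$ on a set of area at most $C/T$. Since $X_1$ is independent of $\nu$ and has a density, $\Lambda((u_{1j})_j)/n$ is tight. Therefore $\Lambda_1=k\Lambda((u_{1j})_j)/|S_1|^2\to0$ in probability, and the second claim follows from \eqref{eq:W}.
\end{proof}

We write $J_K$ for the principal submatrix of a matrix $J$ indexed by $K$.

\begin{lemma}\label{lem:minor}
For each $\eta\in(0,1/10)$ there is $\delta>0$ such that the following holds for large $n$. Let $J$ be a square matrix indexed by a set $G$ with $|G|\le n$, and suppose every row of $J-I$ has norm at most $\delta$. Then there is $K\subset G$ with $|G\setminus K|\le2\eta n$ and $|\det J_K|\ge e^{-\eta n}$.
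\end{lemma}

\begin{proof}
By Schur's inequality and Cauchy--Schwarz, the eigenvalues $\lambda$ of $J-I$ satisfy $\sum|\lambda|\le\delta n$. The average of $\log|1+t\lambda|$ over $t\in[1-\eta,1]$ is at least $-C_\eta|\lambda|$. This is clear for $|\lambda|\le1/2$, and for larger $\lambda$ it follows from the local integrability of the logarithm. Hence some $t\in[1-\eta,1]$ satisfies
\[
|\det((1-t)I+tJ)|\ge e^{-C_\eta\delta n}.
\]
This determinant equals $\E\det J_{\mathcal K}$, where $\mathcal K$ contains each index independently with probability $t$. By the inequalities of Hadamard and Hoeffding, the sets with $|G\setminus\mathcal K|>2\eta n$ contribute at most $e^{\delta n-2\eta^2n}$. If $(C_\eta+1)\delta\le\eta^2$, then one of the remaining sets has $|\det J_K|\ge\frac12e^{-\eta^2n}$.
\end{proof}

\subsection{Construction of the coupling}

Let $k=o(n)$, and choose $\delta_n\to0$ with $\P(\Lambda_1\le\delta_n)\to1$. Fix $\eta\in(0,1/10)$ and a continuous, compactly supported probability density $g$ with $\|f-g\|_1\le\eta^3$. Define
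\[
G:=\{i:\Lambda_i\le\delta_n\text{ and }f(X_i)\le(1+\eta)g(W_i)\}.
\]
We have $\mu(\{f\ge(1+\eta)g\})\le2\eta^2$. By Lemma \ref{lem:typical} and the continuity of $g$, $\P(1\notin G)\le3\eta^2$ for large $n$. So the event $\mathcal E:=\{|G|\ge(1-\eta)n\}$ has probability at least $1-3\eta$.

On $\mathcal E$, apply \eqref{eq:rows} and Lemma \ref{lem:minor} to $J:=(\partial W_i/\partial z_j)_{i,j\in G}$. Let $K(X)$ be the first set, in some fixed order, that the lemma provides. Its complement in $\{1,\dots,n\}$ has at most $3\eta n$ elements. Put $\Phi_i:=W_i$ for $i\in K(X)$ and $\Phi_i:=X_i$ otherwise. Off $\mathcal E$, put $\Phi:=X$.

Fix $K$, and let $E_K$ be the set of configurations $\z$ in $\mathcal E$ with $K(\z)=K$. We claim that $\Phi$ is injective on $E_K$. Differentiating $p^{(k)}(W_i)=0$ gives
\begin{equation}\label{eq:implicit}
p^{(k+1)}(W_i)\,\frac{\partial W_i}{\partial z_j}=\Bigl(\frac{p(z)}{z-z_j}\Bigr)^{(k)}\Big|_{z=W_i}.
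\end{equation}
Equal zeros would give equal rows of the invertible matrix $J_K$. Hence the $W_i$ with $i\in K$ are distinct.

Now suppose $\z,\tilde\z\in E_K$ have the same image, and let $p,\tilde p$ be their polynomials. They share the roots with indices outside $K$. By Lagrange interpolation, $p-\tilde p=\sum_{j\in K}c_j\,p/(z-z_j)$ for some vector $(c_j)$. The $k$-th derivative of $p-\tilde p$ vanishes at $W_i$ for each $i\in K$. Since these zeros of $p^{(k)}$ are simple, \eqref{eq:implicit} shows that $J_K$ annihilates $(c_j)$. Thus $p=\tilde p$, and $\tilde\z$ is obtained from $\z$ by permuting the coordinates in $K$. This permutes the distinct numbers $W_i$ in the same way, so the permutation is trivial. The claim follows.

On $E_K$, the map $\Phi$ is the restriction of a holomorphic map with real Jacobian $|\det J_K|^2\ge e^{-2\eta n}$. By the change of variables formula, the law of $\Phi$ on the event $\{X\in E_K\}$ has density at most
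\[
e^{2\eta n}(1+\eta)^n\prod_{i\in K}g(y_i)\prod_{i\notin K}f(y_i).
\]
Let $\tilde g:=(1-\eta)g+\eta f$. Sum over $K$ and compare with the expansion of $\prod_i\tilde g(y_i)$. The conditional law of $\Phi$ given $\mathcal E$ then has density at most $2e^{\kappa n}\prod_i\tilde g(y_i)$, where
\[
\kappa:=2\eta+\log\frac{1+\eta}{1-\eta}+3\eta\log\frac1\eta.
\]

Marton's inequality \cite{M} states that $\dbar(\nu,\pi)\le\sqrt{nH(\nu\mid\pi)/2}$ for every product measure $\pi$ with $n$ factors, where $H$ is relative entropy. Since $\|\tilde g-f\|_1\le\eta^3$, we obtain
\[
\dbar(\Phi,\mu^{\otimes n})\le n\bigl(\sqrt{\kappa/2}+\eta^3+3\eta+o(1)\bigr).
\]
Lemma \ref{lem:reduce} applies with $\E N\le6\eta n$. Letting $\eta\to0$ gives $D_{n,k}=o(n)$.

\subsection{The converse}

Consider a polynomial of degree $d\ge2$. Its roots and its critical points have the same centroid. Schoenberg's inequality, proved by Pereira \cite{P} and Malamud \cite{Mal}, says that the mean square distance of the critical points from this centroid is at most $(d-2)/(d-1)$ times that of the roots. Iterating, with $\overline X:=n^{-1}\sum_jX_j$, we get
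\[
\E|w_1-\overline X|^2\le\frac{n-k-1}{n-1}\,\E|X_1-\E X_1|^2.
\]
If $D_{n,k}=o(n-k)$, then the law of $w_1$ converges to $\mu$ in total variation, while $\overline X\to\E X_1$. By Fatou's lemma, the lower limit of the left side is at least $\E|X_1-\E X_1|^2>0$. This forces $k/n\to0$, and completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:rate}(i)}\label{sec:upper}

We construct a globally defined smooth map of $\C^n$ that sends most roots exactly to zeros of $p_n^{(k)}$. We then show that it barely changes the product measure.

\subsection{Small perturbations of a product measure}

Let $\eps:\C\to(0,\infty)$ be uniformly continuous and bounded away from $0$ and $\infty$. Write $\eps_i:=\eps(z_i)$. At the point $\z$, equip $\C^n$ with the norm $\|h\|_{\z}:=\max_j|h_j|/\eps_j$. For a $C^2$ map $F$ with values in a Euclidean space, let
\[
[F]:=\|DF(\z)\|+\|D^2F(\z)\|,
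\]
where the linear and bilinear operator norms are taken with respect to $\|\cdot\|_{\z}$. The product and chain rules give
\[
[FG]\le|F|[G]+|G|[F]+2[F][G],\qquad[\psi(F)]\le\|D\psi\|\,[F]+\|D^2\psi\|\,[F]^2.
\]

\begin{lemma}\label{lem:ibp}
Suppose $f$ has bounded variation. Let $A,V:\C^n\to\C^n$ be $C^2$ maps with $|V_i|\le\eps_i$ and $[A_i]+[V_i]\le a_i\eps_i$, where the $a_i=a_i(\z)\le1/2$ are measurable. Then
\[
\dbar\bigl(X+A(X)+V(X),\,X+A(X)\bigr)\le12\sum_{i=1}^n\E a_i(X)+2n\int\eps\,d|\nabla f|.
\]
\end{lemma}

\begin{proof}
By mollification, we may assume that $f$ is smooth with integrable gradient. Let $\varrho(\z):=\prod_if(z_i)$ and $\Phi_t:=\mathrm{id}+A+tV$.

The distance $\dbar$ is the increasing limit, as $L\to\infty$, of the Wasserstein distances for the metrics $\sum_i\min(1,L|y_i-y_i'|)$. By Kantorovich duality \cite[Chapter 5]{V} and mollification, it is enough to bound $\frac d{dt}\E F(\Phi_t(X))$ for $0\le t\le1$. Here $F$ is smooth, has bounded derivatives, and changes by at most $1$ when one coordinate is changed.

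Let $H_i(y)$ be $F(y)$ minus the value of $F$ obtained by replacing $y_i$ with $0$. Then $|H_i|\le1$, and $H_i$ has the same derivative as $F$ in the $i$-th coordinate. Since $\|D\Phi_t-I\|\le1/2$, the inverse $B:=(D\Phi_t)^{-1}$ has norm at most $2$. Let $\mathbf e_i$ be the $i$-th coordinate vector and $\Xi_i:=B(V_i\mathbf e_i)$. This vector field is bounded and has a bounded differential. Integrating by parts,
\[
\frac d{dt}\E F(\Phi_t(X))=\sum_i\int D(H_i\circ\Phi_t)(\Xi_i)\,\varrho=-\sum_i\int(H_i\circ\Phi_t)\Div(\varrho\,\Xi_i).
\]
So it remains to bound $\sum_i|\Div(\varrho\,\Xi_i)|$ pointwise.

At a given point, choose constant signs $s_i$ for which this sum equals $\Div(\varrho\,\Xi)$, where $\Xi:=B\tilde V$ and $\tilde V:=(s_iV_i)_i$. We have $\|\Xi\|_{\z}\le2$. Consequently
\[
|D\varrho(\Xi)|\le2\sum_i\eps_i|\nabla f(z_i)|\prod_{j\ne i}f(z_j).
\]
Next, $D\Xi=BM$ with $M:=D\tilde V-D^2\Phi_t(\cdot,\Xi)$. The $i$-th component of $M$ has norm at most $3a_i\eps_i$, and $\|B(\omega\mathbf e_i)\|_{\z}\le2/\eps_i$ for $|\omega|=1$. So the $i$-th diagonal $2\times2$ block of $MB$ has norm at most $6a_i$. Therefore $|\Div\Xi|=|\tr(MB)|\le12\sum_ia_i$. Integrating these two bounds proves the lemma.
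\end{proof}

\subsection{Definitions}

Let $\delta\in(0,1/2)$ be a small constant. Until it is fixed in Lemma \ref{lem:map}, no constant depends on it. Define
\[
m_n(z):=\int\frac{\overline{z-y}}{|z-y|^2+1/n}\,d\mu(y).
\]
Since $f$ is bounded, integration in polar coordinates gives
\begin{equation}\label{eq:mn}
|m|\le C,\qquad|m_n-m|\le Cn^{-1/2},\qquad|Dm_n|\le C\ell,\qquad|D^2m_n|\le C\sqrt n.
\end{equation}
Let $\rho^2:=k\ell/(2\delta n)$, and define the following functions on $\C$:
\[
R:=\sqrt{|m_n|^2+\rho^2},\qquad\eps:=\frac{\sqrt k}{nR},\qquad q:=\frac{m_n}R,\qquad b:=n\ell\eps^2=\frac{2\delta\rho^2}{R^2}.
\]
Then $R\asymp|m|+\rho$, $b\le2\delta$, and $\eps\le(n\ell)^{-1/2}$. Also, $b\le\delta$ if and only if $|m_n|\ge\rho$. Fix a smooth $\chi:[0,\infty]\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty]$. The deterministic part of the displacement is
\[
v:=-\frac k{nm_n}\bigl(1-\chi(|m_n|^2/\rho^2)\bigr),\qquad\tau(z):=z+v(z).
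\]
A subscript $i$ on $R$, $\eps$, $q$, or $b$ means evaluation at $z_i$. Finally, put
\begin{gather*}
t_{ij}:=(\eps_i^2+\eps_j^2)|u_{ij}|^2,\qquad\alpha_i:=\sum_{j\ne i}t_{ij},\qquad y^{(i)}:=(\eps_iu_{ij})_{j\ne i},\\
\xi_i:=\eps_i\bigl(S_i-nm_n(z_i)\bigr),\qquad\sigma_i:=\alpha_i+b_i+|\xi_i|^2,
\end{gather*}
with $\sigma_i:=\infty$ if $z_i=z_j$ for some $j\ne i$. We call the index $i$ \emph{exact} if $\sigma_i\le\delta/2$.

\subsection{A smooth extension of the pairing}

\begin{lemma}\label{lem:map}
For a sufficiently small $\delta$, there is a smooth map $V:\C^n\to\C^n$ with the following properties.
\begin{enumerate}[(i)]
\item With $A_i:=v(z_i)$, the hypotheses of Lemma \ref{lem:ibp} hold for some functions $a_i\le C(b_i+\min(1,\alpha_i))$. Moreover, $|v|\le C\sqrt k\,\eps$ and $|Dv|\le\min(Cb,1/2)$.
\item If $i$ is exact, then $\Lambda_i\le c_0$, $\tau(z_i)+V_i=W_i$, and
\begin{equation}\label{eq:V}
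V_i=\eps_i\bigl(\xi_i/q_i^2+O(|\xi_i|^2+\alpha_i)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a function $G$ on $\C$ satisfies $|D^jG(\omega)|\le C(|\omega|^2+\rho^2)^{(a-j)/2}$ for $j=1,2$. Since $\eps\ell/R=b/\sqrt k\le1$ and $\eps\sqrt n\le1$, \eqref{eq:mn} gives
\[
[G(m_n(z_i))]\le CR_i^a\Bigl(\frac{\eps_i\ell}{R_i}+\frac{\eps_i^2\ell^2}{R_i^2}+\frac{\eps_i^2\sqrt n}{R_i}\Bigr)\le\frac{CR_i^ab_i}{\sqrt k}.
\]
It follows that
\begin{equation}\label{eq:symbols}
[\eps_i]+[v(z_i)]\le Cb_i\eps_i,\qquad[b_i]+[q_i]+n\eps_i[m_n(z_i)]\le Cb_i.
\end{equation}
In particular $|Dv|\le Cb$. The bound on $|v|$ is immediate from its definition.

If $t_{ij}\le1$, then $[u_{ij}]\le C|u_{ij}|\sqrt{t_{ij}}$. Together with \eqref{eq:symbols}, this gives
\[
[t_{ij}]\le Ct_{ij},\qquad\eps_i[u_{ij}]\le Ct_{ij},\qquad[\eps_iu_{ij}]\le C(t_{ij}+b_i\sqrt{t_{ij}}).
\]
Sum the first two bounds over $j$, and take the Euclidean norm of the third. On $\{\sigma_i\le1\}$ we obtain
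\begin{equation}\label{eq:brackets}
[q_i]+[\xi_i]+[y^{(i)}]+[\sigma_i]\le C(\alpha_i+b_i).
\end{equation}

Now suppose $\sigma_i\le\delta$. Then $2^{-1/2}\le|q_i|\le1$, while $|\xi_i|$ and $|y^{(i)}|$ are at most $\sqrt\delta$. We also have
\[
\eps_iS_i=\sqrt k\,q_i+\xi_i,\qquad x^{(i)}=\frac{y^{(i)}}{q_i+\xi_i/\sqrt k},\qquad v(z_i)=-\frac{\sqrt k\,\eps_i}{q_i}.
\]
So $\Lambda_i\le C\alpha_i\le c_0$ for small $\delta$, and \eqref{eq:W} becomes $W_i=\tau(z_i)+\eps_i\Gamma(q_i,\xi_i,y^{(i)})$, where
\[
\Gamma(q,\xi,y):=\frac1{q+\xi/\sqrt k}\Bigl(\frac\xi q+\vartheta\Bigl(\frac y{q+\xi/\sqrt k}\Bigr)\Bigr).
\]
The function $\Gamma$ is holomorphic and bounded by an absolute constant on
\[
\{1/2<|q|<2,\ |\xi|<1/4,\ |y|<\sqrt{c_0}/4\}.
\]
Cauchy's estimates along complex lines therefore bound its first two differentials at the points in question, independently of $n$ and $k$. At those points, $\Gamma=\xi_i/q_i^2+O(|\xi_i|^2+\alpha_i)=O(\sqrt\delta)$.

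Define $V_i:=\eps_i\,\chi(\sigma_i/\delta)\,\Gamma(q_i,\xi_i,y^{(i)})$ on $\{\sigma_i\le\delta\}$, and $V_i:=0$ elsewhere. This function is smooth, because $\alpha_i\to\infty$ when $z_j$ approaches $z_i$. It satisfies (ii). On $\{\sigma_i\le\delta\}$, \eqref{eq:brackets} gives $[\Gamma]\le C(\alpha_i+b_i)$ and $[\chi(\sigma_i/\delta)]\le C(\alpha_i+b_i)/\delta$. By the product rule,
\[
|V_i|\le C\sqrt\delta\,\eps_i,\qquad[V_i]\le C\delta^{-1/2}(\alpha_i+b_i)\mathbf 1_{\{\sigma_i\le\delta\}}\,\eps_i\le C\sqrt\delta\,\eps_i.
\]
These bounds and \eqref{eq:symbols} give (i) once $\delta$ is fixed small enough.
\end{proof}

From now on $\delta$ is fixed, and we put $\Phi_i:=\tau(X_i)+V_i(X)$. The map $X\mapsto\Phi$ is a local diffeomorphism. Hence $\Phi$ has a density, and its coordinates are almost surely distinct. Let $N$ be the number of indices that are not exact.

\subsection{Most indices are exact}

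Assumption \ref{assum} and the relation $R\asymp|m|+\rho$ give
\[
\int R^{-2}d\mu\le C\ell,\qquad\int R^{-4}d\mu\le C\rho^{-2},\qquad\int R^{-1}d|\nabla f|\le C\ell.
\]
Equivalently,
\begin{equation}\label{eq:integrals}
n\E b_1\le Ck\ell^2,\qquad n\E b_1^2\le Ck\ell,\qquad n\int\sqrt k\,\eps\,d|\nabla f|\le Ck\ell.
\end{equation}

\begin{lemma}\label{lem:exact}
Let $\mathcal K(z,y):=(|z-y|^2+n^{-2})^{-1}$. Then
\begin{equation}\label{eq:conditional}
\E\bigl[\min(1,\alpha_1+|\xi_1|^2)\bigm|X_1\bigr]\le Cb_1+\frac C\ell\int\mathcal K(X_1,y)b(y)\,d\mu(y).
\end{equation}
The same bound holds if the terms with $j=2$ are omitted from $\alpha_1$ and $S_1$. Moreover,
\[
n\,\E\min(1,\sigma_1)\le Ck\ell^2\qquad\text{and}\qquad\E N\le Ck\ell.
\]
\end{lemma}

\begin{proof}
Note that $\eps\ge c/n$ and $\int\mathcal K(z,y)\,d\mu(y)\le C\ell$. Let
\[
\tilde t_j:=\min(1,t_{1j})\le C(\eps_1^2+\eps_j^2)\,\mathcal K(X_1,X_j).
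\]
Then $\min(1,\alpha_1)\le\sum_j\tilde t_j$, and $n\E[\tilde t_2\mid X_1]$ is at most the right side of \eqref{eq:conditional}. By Schur's test, that right side has norm at most $C\|b\|_{L^r(\mu)}$ in $L^r(\mu)$ for $r=1,2$. Since $f$ is bounded, symmetry gives $n\E\tilde t_2^{\,2}\le Cn\E\eps_1^2=C\E b_1/\ell$. Expanding the square of $\sum_j\tilde t_j$, we find
\[
\E\min(1,\alpha_1)^2\le C\,\E(b_1/\ell+b_1^2).
\]

To treat $\xi_1$, condition on $X_1$. Let $Z_j$ equal $\eps_1u_{1j}$ if this number has modulus at most $1$, and $0$ otherwise. The probability that some term is truncated is at most $Cn\eps_1^2=Cb_1/\ell$. The $Z_j$ are conditionally iid, with $\E|Z_j|^2\le C\eps_1^2\ell$ and $\E|Z_j|^4\le C\eps_1^2$. By \eqref{eq:mn},
\[
\bigl|(n-1)\E Z_2-n\eps_1m_n(X_1)\bigr|\le C(\eps_1\sqrt n+n\eps_1^2)\le C\sqrt{b_1}.
\]
The second and fourth moment formulas for independent sums now bound the conditional means of $\min(1,|\xi_1|^2)$ and $\min(1,|\xi_1|^4)$ by $Cb_1$ and $C(b_1/\ell+b_1^2)$, respectively. Omitting one term does not affect these estimates.

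This proves \eqref{eq:conditional} and shows that $\E\min(1,\sigma_1)\le C\E b_1$. By Markov's inequality, it also gives $\P(\sigma_1>\delta/2)\le C\,\E(b_1/\ell+b_1^2)$. Now apply \eqref{eq:integrals}.
\end{proof}

\subsection{Conclusion}

Lemmas \ref{lem:ibp}, \ref{lem:map}, and \ref{lem:exact}, together with \eqref{eq:integrals}, give
\[
\dbar\bigl(\Phi,(\tau(X_i))_i\bigr)\le Ck\ell^2.
\]
The variables $\tau(X_i)$ are iid, and $\tau$ is a diffeomorphism because $|Dv|\le1/2$. The $L^1$ distance between $f$ and the density of $\tau(X_1)$ is
\[
\int\bigl|f-(f\circ\tau)\det D\tau\bigr|\le C\int|Dv|\,d\mu+C\int|f-f\circ\tau|\le C\E b_1+C\int|v|\,d|\nabla f|.
\]
For the last step, suppose first that $f$ is smooth. Integrate $\nabla f$ along the path $z+tv(z)$, use $|v(z)|\le2|v(z+tv(z))|$, and change variables. The general case follows by mollification.

By \eqref{eq:integrals}, $n$ times this distance is at most $Ck\ell^2$. Hence $\dbar(\Phi,\mu^{\otimes n})\le Ck\ell^2$. Lemma \ref{lem:reduce} and the bound $\E N\le Ck\ell$ complete the proof of Theorem \ref{thm:rate}(i).

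\section{Proof of Theorem \ref{thm:rate}(ii)}\label{sec:lower}

Let $\mu$ be uniform on the unit disk, so that $m(z)=\bar z$ there. We keep the notation of Section \ref{sec:upper}. The dependence between the zeros shows up in the directions of close pairs. One logarithm comes from the distance within a pair, and the other from the distance to the zero of $m$.

\subsection{The test statistic}

Put $T:=n/k\ge n^\eta$, $\gamma:=1/30$, and $r_j:=T^{j\gamma}\sqrt k/n$. All estimates below are uniform in $k$, for $n$ large in terms of $\eta$. Choose smooth functions $\varphi,\psi:(0,\infty)\to[0,1]$, supported in $[T^{-\gamma},1/2]$ and $[r_2,r_3]$ respectively. We require that their first two derivatives with respect to $\log r$ be bounded by $C$, and that
\[
I_\varphi:=\int\varphi\,\frac{dr}r\ge\frac\gamma2\log T,\qquad I_\psi:=\int\psi\,\frac{dr}r\ge\frac\gamma2\log T.
\]
For two points with midpoint $\zeta$ and difference $d$, let $\omega:=\arg(\bar\zeta d)$ and
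\[
g:=\varphi(|\zeta|)\,\psi(|d|)\cos2\omega.
\]
This is a symmetric function of the two points. As a function of $\log\zeta$ and $\log d$, it has bounded first and second derivatives. Integration over $\omega$ shows that $\E g(X_1,X_2)=0$.

Given a finite configuration, join two points when their distance is at most $r_3$. Let $F$ be the sum of $g$ over the connected components that have exactly two points. Adding a point creates at most one such component and destroys at most six, so it changes $F$ by at most $7$. If $Y$ is an iid sample of size $n-k$, we deduce that
\begin{equation}\label{eq:test}
|\E F(\Phi)-\E F(Y)|\le14D_{n,k}+14\E N\le14D_{n,k}+Ck\ell.
\end{equation}

We always have $|\Phi_i-X_i|\le C\sqrt k\,\eps_i\le CT^{-1/2}$. So if $|\Phi_i|\ge\frac34T^{-\gamma}$, then $|V_i|\le\eps_i\le Cr_1=o(r_2)$. Recall also that $v$ is $1/2$-Lipschitz. It follows that $g(\Phi_1,\Phi_2)$ and $g(X_1,X_2)$ both vanish unless the midpoint $\zeta$ and difference $d$ of $X_1,X_2$ satisfy
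\begin{equation}\label{eq:relevant}
T^{-\gamma}/2\le|\zeta|\le3/4,\qquad r_2/4\le|d|\le4r_3.
\end{equation}

For the same reason, suppose a pair with $g(\Phi_i,\Phi_j)\ne0$ is not a component. Then three roots lie within $Cr_3$ of each other. The expected number of such triples is at most $Cn^3r_3^4=CkT^{12\gamma-1}=o(k)$. The same count applies to $Y$. Hence
\begin{equation}\label{eq:pairs}
\E F(\Phi)=\binom n2\E g(\Phi_1,\Phi_2)+o(k),\qquad\E F(Y)=o(k).
\end{equation}

\subsection{The motion of a close pair}

Condition on $X_1,X_2$ satisfying \eqref{eq:relevant}. On the segment joining them,
\[
m_n=\bar\zeta\bigl(1+O(T^{-1/4})\bigr),\qquad\eps\asymp\frac{\sqrt k}{n|\zeta|},\qquad b\le C\ell T^{2\gamma-1},\qquad|v|\le CT^{\gamma-1}.
\]
Write $\xi_1=\eps_1/d+\xi_1'$, $\xi_2=-\eps_2/d+\xi_2'$, and $\alpha_i=t_{12}+\alpha_i'$.

The right side of \eqref{eq:conditional} is at most $C\ell T^{2\gamma-1}$. Indeed, if $|y|\ge|X_1|/2$, then $b(y)\le C\ell T^{2\gamma-1}$. For the other $y$, we use $\mathcal K\le CT^{2\gamma}$ and $\int b\,d\mu\le C\ell^2/T$. By Markov's inequality, outside an event of conditional probability at most $T^{-1/4}$,
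\[
\alpha_i'+|\xi_i'|^2\le T^{-1/2}\qquad(i=1,2).
\]
In that case both indices are exact. Define
\[
\kappa:=\frac k{(n\bar\zeta d)^2}=|\kappa|e^{-2\I\omega},
\]
and note that $|\kappa|\asymp\eps_1^2/|d|^2\le CT^{-2\gamma}$. Since $\eps^2/q^2=k/(nm_n)^2$ and $|Dv|\le Cb$, formula \eqref{eq:V} gives
\[
\Phi_1-\Phi_2=d\bigl(1+2\kappa+O(T^{-\gamma}|\kappa|+T^{-1/4})\bigr),\qquad\frac{\Phi_1+\Phi_2}2=\zeta\bigl(1+O(T^{-1/4})\bigr).
\]
To first order, $\log|d|$ increases by $2|\kappa|\cos2\omega$ and $\omega$ decreases by $2|\kappa|\sin2\omega$. By Taylor's formula, $g(\Phi_1,\Phi_2)-g(X_1,X_2)$ equals
\[
2|\kappa|\,\varphi(|\zeta|)\Bigl(|d|\psi'(|d|)\cos^22\omega+2\psi(|d|)\sin^22\omega\Bigr)+O(T^{-\gamma}|\kappa|+T^{-1/4}).
\]

The pair $(\zeta,d)$ has density $\pi^{-2}$ on the set \eqref{eq:relevant}. Since $\int\psi'\,dr=0$, the main term has mean $8kI_\varphi I_\psi/n^2$. After multiplication by $n^2$, the error terms and the excluded event contribute
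\[
O\bigl(kT^{-\gamma}\ell^2+kT^{6\gamma-1/4}\bigr)=o(k).
\]
By \eqref{eq:pairs},
\[
\E F(\Phi)-\E F(Y)=4(1-1/n)\,kI_\varphi I_\psi+o(k)\ge c\eta^2k\ell^2.
\]
Comparing this with \eqref{eq:test} proves Theorem \ref{thm:rate}(ii).

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

In this section $k=1$. Let $\mathbb B$ be a closed disk containing the support of $\mu$. Put $U_*:=\min U$, $L:=p_n'/p_n$, and $\mathsf d:=\min_{i\ne j}|X_i-X_j|$. Since $f$ is bounded, $\E\,\mathsf d^{-1}\le Cn^2$.

\subsection{An exact identity}

For a monic polynomial $P$ of degree $r$ with roots $z_j$, let $\mathcal D(P):=\prod_{i\ne j}|z_i-z_j|$. The map from roots to coefficients is $r!$-to-one and has real Jacobian $\mathcal D(P)$. Write $\Ent(P)$ for the entropy of the non-leading coefficients of a random monic polynomial. If $Z$ lists its roots in uniformly random order, then
\begin{equation}\label{eq:jac}
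\Ent(P)=\Ent(Z)-\log r!+\E\log\mathcal D(P).
\end{equation}

Write $p_n=z^n+\sum_{j<n}c_jz^j$ and $\mathbf c:=(c_1,\dots,c_{n-1})$. By \eqref{eq:jac}, $\Ent(p_n)$ is finite. It equals $\Ent(\mathbf c)+\Ent(c_0\mid\mathbf c)$, and both terms are finite because the coefficients are bounded. The coefficients of $p_n'/n$ are $jc_j/n$, so Stirling's formula gives $\Ent(p_n'/n)=\Ent(\mathbf c)-2n+O(\ell)$. The resultant formulas read
\[
\mathcal D(p_n)=n^n\prod_i|p_n(w_i)|,\qquad\mathcal D(p_n'/n)=\prod_i\frac{|p_n''(w_i)|}n.
\]
Also $L'(w_i)=p_n''(w_i)/p_n(w_i)$. Applying \eqref{eq:jac} to $p_n$ and to $p_n'/n$, we find
\begin{equation}\label{eq:ent}
\Ent(w)=n\Ent(\mu)-2n-\Ent(c_0\mid\mathbf c)-\E\sum_{i=1}^{n-1}\log\frac{|L'(w_i)|}{n^2}+O(\ell).
\end{equation}
The last expectation is finite by the next lemma. Theorem \ref{thm:entropy} follows by inserting the three lemmas below into \eqref{eq:ent}.

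\subsection{Evaluation of the terms}

\begin{lemma}\label{lem:Lprime}
We have $\displaystyle\E\sum_i\log\frac{|L'(w_i)|}{n^2}=2n\int\log|m|\,d\mu+o(n)$.
\end{lemma}

\begin{proof}
Let $j$ be exact, and write $x=x^{(j)}$ and $\vartheta=\vartheta(x)$. By \eqref{eq:W},
\[
L'(W_j)=-S_j^2\Bigl(\frac1{(1-\vartheta)^2}+\sum_l\frac{x_l^2}{(1+(\vartheta-1)x_l)^2}\Bigr)=-S_j^2\bigl(1+O(\alpha_j)\bigr).
\]
Moreover, $S_j=nR_j(q_j+\xi_j)$ and $|q_j|^2=1-b_j/(2\delta)$. Taking $\delta$ smaller at the outset if necessary, we get
\[
\log\bigl(|L'(W_j)|/n^2\bigr)=2\log R_j+O(\sqrt{\sigma_j}).
\]
By Assumption \ref{assum}, $\log|m|\in L^1(\mu)$. Since $c|m|\le R\le C$, dominated convergence gives $\E\log R_1\to\int\log|m|\,d\mu$. Also $|\log R|\le C\ell$. By Lemma \ref{lem:exact}, the critical points paired with exact indices therefore contribute $2n\int\log|m|\,d\mu+o(n)$.

There are $N-1$ other critical points. To control them, we show that the variable $Z:=\max_i|\log|L'(w_i)||$ satisfies $\E e^{Z/2}\le n^C$.

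The equation $L(w_i)=0$ implies that $w_i$ is at distance at least $\mathsf d/n$ from every root. Thus $|L'(w_i)|\le n^3/\mathsf d^2$. In the other direction, condition on $X_2,\dots,X_n$. Almost surely, the critical points are the solutions of $\mathcal T(z)=X_1$, where
\[
\mathcal T(z):=z+\Bigl(\sum_{j\ge2}\frac1{z-X_j}\Bigr)^{-1}.
\]
They lie in $\mathbb B$ by the Gauss--Lucas theorem, and $\mathcal T'(w_i)=-(w_i-X_1)^2L'(w_i)$. The area formula gives
\[
\E\sum_i|L'(w_i)|^{-2}\le C\,\E\sum_i|\mathcal T'(w_i)|^{-2}=C\,\E\int_{\mathbb B}f(\mathcal T(z))\,d^2z\le C.
\]
This proves the bound on $\E e^{Z/2}$. For a large constant $C'$, it follows that
\[
\E[NZ]\le C'\ell\,\E N+n\,\E(Z-C'\ell)^+=O(\ell^2).
\]
Hence the remaining critical points contribute $o(n)$.
\end{proof}

\begin{lemma}\label{lem:c0}
We have $\Ent(c_0\mid\mathbf c)=2nU_*+o(n)$.
\end{lemma}

\begin{proof}
Let $a$ be a point with $U(a)=U_*$. Since $p_n(a)-c_0$ is a function of $\mathbf c$,
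\[
\Ent(c_0\mid\mathbf c)\le\Ent(p_n(a))=2\,\E\log|p_n(a)|+\Ent\bigl(\log|p_n(a)|,\arg p_n(a)\bigr).
\]
The variable $\log|p_n(a)|$ has mean $nU_*$ and variance $O(n)$. So the right side is at most $2nU_*+O(\ell)$.

For the lower bound, fix $\eta>0$ and let $r:=e^{n(U_*-\eta)}$. Put $\tilde p:=p_n+r\zeta$, where $\zeta$ is uniform on the unit disk and independent of $X$. Then $\Ent(\tilde p)\ge\Ent(\mathbf c)+\log(\pi r^2)$, and therefore
\[
\Ent(c_0\mid\mathbf c)\ge\log(\pi r^2)-\bigl(\Ent(\tilde p)-\Ent(p_n)\bigr).
\]
It suffices to show that the last difference is at most $o(n)$. Let $\tilde X_1$ be a uniformly chosen root of $\tilde p$. The polynomials $p_n$ and $\tilde p$ have the same critical points. By \eqref{eq:jac}, subadditivity of entropy, and Jensen's formula,
\begin{equation}\label{eq:tilde}
\Ent(\tilde p)-\Ent(p_n)\le n\bigl(\Ent(\tilde X_1)-\Ent(\mu)\bigr)+\E\sum_i\log^+\frac r{|p_n(w_i)|}.
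\end{equation}

Let $r_*:=(\mathsf d/4n)\min_j|p_n'(X_j)|$. On each circle $|z-X_j|=\mathsf d/2n$ we have $|p_n|\ge r_*$. By Rouch\'e's theorem, if $|c|<r_*$, then $p_n+c$ has exactly one zero inside each of these circles, and so has no multiple zero. In particular, $|p_n(w_i)|\ge r_*$ for all $i$.

Since $f$ is bounded, $\E|z-X_2|^{-2\lambda}\le\exp(-2\lambda U(z)+C\lambda^2)$ uniformly for $z\in\mathbb B$ and $0<\lambda\le1/2$. By conditioning on $X_j$ and using Cauchy--Schwarz, we get
\[
\E(r/r_*)^\lambda\le n^C\exp\bigl(n(C\lambda^2-\eta\lambda)\bigr).
\]
For small fixed $\lambda$ this decays exponentially. So the last term in \eqref{eq:tilde} tends to zero, and $\P(r<r_*)\to1$.

On the event $\{r<r_*\}$, the roots of $\tilde p$ are matched with those of $p_n$ to within $C/n$. Hence $\tilde X_1$ converges in law to $\mu$. The roots of $\tilde p$ always lie in a fixed disk, and entropy is upper semicontinuous under weak convergence on a compact set. Thus $\limsup\Ent(\tilde X_1)\le\Ent(\mu)$, and the right side of \eqref{eq:tilde} is at most $o(n)$.
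\end{proof}

The final lemma is a counterpart, for measures with a density, of the identity that Jones and Wolff \cite{JW} use to express an integral of the logarithm of the gradient of a Green function through its critical values.

\begin{lemma}\label{lem:pers}
We have $\displaystyle1+U_*+\int\log|m|\,d\mu=\Pers(U)$. This number is zero if and only if $U$ has exactly one local minimum.
\end{lemma}

\begin{proof}
We have $m=2\partial U$ and $\bar\partial m=\pi f$. Since $f$ is bounded, $m$ is continuous and lies in $W^{1,r}_{\mathrm{loc}}$ for all finite $r$. The zeros of $m$ are isolated and lie in $\mathbb B$, so there are finitely many. As $U$ is subharmonic, each is a local minimum or a saddle of $U$. The winding number $\iota(a)$ of $m$ around a zero $a$ is $-1$ at a minimum and $+1$ at a saddle.

Away from the zeros, write $m=e^{\lambda+\I\theta}$ locally. Then $\pi f=m\bar\partial\lambda+\I m\bar\partial\theta$. Consequently $\pi(1+\lambda)f=\bar\partial(\lambda m)+\I m\bar\partial\theta$. Taking real parts,
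\[
\pi(1+\lambda)f\,d^2z=\operatorname{Re}\bar\partial(\lambda m)\,d^2z-\tfrac12\,dU\wedge d\theta.
\]
Integrate over the disk $|z|<t$ with small disks around the zeros removed, and apply Stokes' theorem. This is justified by smooth approximation, since $m$ is $C^1$ near the boundary circles.

On the outer circle, $m=z^{-1}+O(t^{-2})$ and $U=\log t+O(t^{-1})$. The two terms contribute $-\pi\log t+o(1)$ and $\pi\log t+o(1)$, which cancel. As the circle around a zero $a$ shrinks, the contribution of the first term tends to $0$ and that of the second tends to $\pi\iota(a)U(a)$. Hence
\[
1+\int\log|m|\,d\mu=\sum_{\text{saddles}}U(a)-\sum_{\text{minima}}U(a).
\]

By the maximum principle, the components of $\{U<t\}$ are simply connected. For regular values $t$, the Poincar\'e--Hopf theorem then shows that $\beta(t)$ is the number of minima below level $t$ minus the number of saddles below level $t$. This difference equals $1$ for large $t$. Integrating $\beta-1$ from $U_*$ gives
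\[
\Pers(U)=U_*+\sum_{\text{saddles}}U(a)-\sum_{\text{minima}}U(a),
\]
which proves the identity. If there is one minimum, then there is no saddle, and $\Pers(U)=0$. If there are two or more, then $\beta(t)\ge2$ for $t$ slightly above the highest one, so $\Pers(U)>0$.
\end{proof}

\end{document}
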